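\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\DD}{\mathbf D}
\newcommand{\NN}{\mathbf N}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[The compressible Ericksen--Leslie system]{Global weak solutions of the compressible Ericksen--Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the periodic compressible Ericksen--Leslie system with the full Leslie stress and a unit director, for all finite-energy data and all strictly dissipative Leslie coefficients. In two dimensions the adiabatic exponent is any $\gamma>1$. In three dimensions we assume $\gamma>3$ and write the elastic force through the molecular field. At almost every time, this force equals the divergence of the Ericksen stress outside a closed set of finite length. The proof is built on a formulation of Wang, Zhang and Zhang in which the dissipation of energy does not depend on the length of the director.
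\end{abstract}
\maketitle

\section{Introduction}

In the continuum theory of Ericksen \cite{E} and Leslie \cite{Le}, the local orientation of a nematic liquid crystal is a unit vector field $n$, which acts on the flow through both elasticity and viscosity. For a barotropic compressible fluid with equal elastic constants, the equations are
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\rho_t+\dv(\rho v)=0,\\
&(\rho v)_t+\dv(\rho v\otimes v)+\na\rho^\gamma=\dv(\sigma^L+\sigma^E),\\
&n\times(h-\gamma_1\NN-\gamma_2\DD n)=0,\qquad |n|=1.
\end{aligned}\right.
\end{equation}
We work on $\T^d=\R^d/\mathbb Z^d$ with $d=2$ or $3$. The vectors $v$ and $n$ have three components, and $\pa_3=0$ if $d=2$. We write $(\na v)_{ik}=\pa_iv_k$ and $(\dv\sigma)_k=\pa_i\sigma_{ik}$. The symmetric and antisymmetric parts of $\na v$ are $\DD$ and $\Omega$, and
\[
\NN=n_t+v\cdot\na n+\Omega n,\qquad h=\Delta n+|\na n|^2n .
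\]
With $nn=n\otimes n$, the Leslie stress is
\begin{align*}
\sigma^L={}&\alpha_1(nn:\DD)nn+\alpha_2\,n\otimes\NN+\alpha_3\,\NN\otimes n+\alpha_4\DD+\alpha_5\,n\otimes\DD n+\alpha_6\,\DD n\otimes n\\
&+\alpha_7(\tr\DD)I+\alpha_8(\tr\DD)nn+\alpha_0(nn:\DD)I .
\end{align*}
The coefficients are constants with
\[
\gamma_1=\alpha_3-\alpha_2,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3 .
\]
The Ericksen stress is $\sigma^E=-\na n\odot\na n+\frac12|\na n|^2I$, where $(\na n\odot\na n)_{ik}=\pa_in\cdot\pa_kn$. Wherever $n\in H^2_{\rm loc}$, we have
\begin{equation}\label{force}
\dv\sigma^E=-(\na n)h,\qquad \big((\na n)h\big)_k=\pa_kn\cdot h .
\end{equation}

For incompressible flows, Lin and Liu \cite{LL} obtained weak solutions after replacing the constraint $|n|=1$ by a Ginzburg--Landau penalty. Wang, Zhang and Zhang \cite{WZZ} kept the constraint and proved local well-posedness under the sharp dissipation condition. Global weak solutions exist in two dimensions \cite{LLW,HLW,WW,K}. In three dimensions, Lin and Wang \cite{LW} treated the simplified system, which has no Leslie stress, for directors in a hemisphere. Kortum and Wang \cite{KW} treated axisymmetric data, and Lasarzik \cite{La} constructed measure-valued solutions of the general system.

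Less is known for compressible flows. Wang and Yu \cite{WY} solved the simplified penalized system. For the simplified system with $|n|=1$, Jiang, Jiang and Wang \cite{JJW} obtained weak solutions in two dimensions under a restriction on the energy or on the angle of the director. Lin, Lai and Wang \cite{LLaW} obtained them in three dimensions, for $\gamma>3/2$ and directors in a hemisphere. With the full Leslie stress, the only large-data theory of weak solutions that we know is one-dimensional \cite{GHW}.

There are two obstacles in higher dimensions. First, the Leslie viscosity is anisotropic, depends on $n$, and is coupled to second derivatives of $n$. This destroys the effective viscous flux identity of Lions and Feireisl \cite{Li,FNP}. Even without a director, the theorem of Bresch and Jabin \cite{BJ} requires weak anisotropy, while Bresch and Burtea \cite{BB} allow strong anisotropy but drop the inertia. Second, the Leslie terms do not keep $n$ in a hemisphere, so the elastic energy may concentrate. This paper overcomes both obstacles.

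We consider initial data $(\rho,\rho v,n)|_{t=0}=(\rho_0,m_0,n_0)$ with
\begin{equation}\label{data}
\begin{gathered}
\rho_0\ge0,\qquad \int\rho_0>0,\qquad n_0\in H^1(\T^d;\mathbb S^2),\\
E_0=\int\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}+\frac12|\na n_0|^2<\infty,
\end{gathered}
\end{equation}
where $m_0=0$ on $\{\rho_0=0\}$. A \emph{global weak solution} is a triple $(\rho,v,n)$ with the following properties.
\begin{itemize}
\item On bounded time intervals, $0\le\rho\in L^\infty_tL^\gamma_x$, $v\in L^2_tH^1_x$, $n\in L^\infty_tH^1_x\cap C_tL^2_x$ and $h,\NN\in L^2_{t,x}$.
\item The first two equations of \eqref{EL} hold in distributions with their initial data, the first also in the renormalized sense. The third holds almost everywhere, and $n(0)=n_0$.
\item For almost every $t$, with $\CQ_n$ defined in \eqref{Q},
\begin{equation}\label{EI}
\int\Big(\frac{\rho|v|^2}2+\frac{\rho^\gamma}{\gamma-1}+\frac{|\na n|^2}2\Big)(t)+\int_0^t\!\!\int\CQ_n(\DD)+\frac{|h|^2}{\gamma_1}\le E_0 .
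\end{equation}
\end{itemize}
We speak of a solution \emph{in force form} if $\dv\sigma^E$ is replaced in \eqref{EL} by the integrable function $-(\na n)h$. We call the Leslie coefficients \emph{strictly dissipative} if $\gamma_1>0$ and $\CQ_n$ is positive definite. Proposition \ref{coef} makes this condition explicit.

\begin{Theorem}\label{thm2}
Let $d=2$ and $\gamma>1$, and let the Leslie coefficients be strictly dissipative. For all data \eqref{data}, the system \eqref{EL} has a global weak solution.
\end{Theorem}

\begin{Theorem}\label{thm3}
Let $d=3$ and $\gamma>3$, and let the Leslie coefficients be strictly dissipative. For all data \eqref{data}, the system \eqref{EL} has a global weak solution in force form. For almost every $t$ there is a closed set $\Sigma_t$, of finite one-dimensional Hausdorff measure, such that $n(t)\in H^2_{\rm loc}(\T^3\setminus\Sigma_t)$. In particular, \eqref{force} holds outside $\Sigma_t$.
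\end{Theorem}

Neither theorem restricts the size of the data, the range of $n_0$ or the strength of the anisotropy. The proofs also apply to the simplified system, by taking $B=0$ below. We do not prove \eqref{force} across $\Sigma_t$. Compactness alone should not be expected to give it, since a weak limit of stationary harmonic maps need not be stationary \cite{DLL}. For $d=3$ and $3/2<\gamma\le3$, we solve only a relaxed system (Proposition \ref{relaxed}).

Our starting point is the idea of \cite{WZZ}: write the coupling with cross products, and weight the viscous stress by powers of $|n|$, so that the energy is dissipated whatever the length of $n$. We use it three times.
\begin{itemize}
\item It allows a Ginzburg--Landau penalty under the sharp condition on the coefficients.
\item Unlike the usual penalized Leslie system, the resulting system preserves $|n|\le1$.
\item Its positivity also applies to the oscillating part of $\na v$. This replaces the effective flux identity.
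\end{itemize}

Several other ideas are borrowed. The comparison of $\overline{\rho^\gamma}^{\,1/\gamma}$ with $\rho$ comes from \cite{BB}, where a mollified and damped continuity equation is also used. The bound on the oscillation of the pressure follows \cite{FNP}, and the Hilbert space of Section 4 plays the role of an H-measure \cite{T}. The cancellation of concentrations goes back to DiPerna and Majda \cite{DM}, and to Kortum \cite{K} for planar incompressible nematics. Monotonicity on time slices is from \cite{LW}, the use of Hardy spaces follows \cite{Ev,LR}, and random grids are a device of Nazarov, Treil and Volberg \cite{NTV2}.

Section 2 derives the energy law and the condition on the coefficients. Section 3 introduces the relaxed system, and Section 4 proves the compactness of the density. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 5 and 6.

\section{The energy law and the admissible coefficients}

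Let $\mu_1=1/\gamma_1$, $\mu_2=-\gamma_2/\gamma_1$ and
\[
\beta_1=\alpha_1+\frac{\gamma_2^2}{\gamma_1},\qquad\beta_2=\alpha_4,\qquad\beta_3=\alpha_5+\alpha_6-\frac{\gamma_2^2}{\gamma_1}.
\]
For \emph{any} $n\in\R^3$ and any matrix $M$, with symmetric part $\DD$ and antisymmetric part $\Omega$, set
\[
B(n)M=n\times\big((\Omega n-\mu_2\DD n)\times n\big).
\]
Then $n\cdot B(n)M=0$. The map $a\mapsto n\times(a\times n)$ is symmetric, so the adjoint of $B(n)$ is
\[
B(n)^*h=-\tfrac12(1+\mu_2)\,n\otimes H+\tfrac12(1-\mu_2)\,H\otimes n,\qquad H=n\times(h\times n).
\]
This is the cancellation of \cite[Lemma 3.1]{WZZ}.

If $|n|=1$, the third equation of \eqref{EL} says that $\NN=\mu_1h+\mu_2(\DD n-(nn:\DD)n)$, that is,
\begin{equation}\label{dir}
n_t+v\cdot\na n+B(n)\na v=\mu_1h .
\end{equation}
We insert this value of $\NN$ in $\sigma^L$ and use
\[
\alpha_2\mu_1=-\tfrac12(1+\mu_2),\qquad \alpha_3\mu_1=\tfrac12(1-\mu_2),\qquad \alpha_2\mu_2+\alpha_5=\alpha_3\mu_2+\alpha_6=\tfrac12\beta_3 .
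\]
The result is
\begin{equation}\label{stress}
\begin{aligned}
\sigma^L={}&B(n)^*h+\beta_1(nn:\DD)nn+\beta_2\DD+\tfrac12\beta_3(n\otimes\DD n+\DD n\otimes n)\\
&+\alpha_7(\tr\DD)I+\alpha_8(\tr\DD)nn+\alpha_0(nn:\DD)I .
\end{aligned}
\end{equation}
Multiply the momentum equation by $v$ and \eqref{dir} by $-h$. The terms containing $B$ cancel, and so do the terms $(v\cdot\na n)\cdot h$. Hence smooth solutions satisfy \eqref{EI} with equality, where
\begin{equation}\label{Q}
\begin{aligned}
\CQ_n(\DD)={}&\beta_1(nn:\DD)^2+\beta_2|\DD|^2+\beta_3|\DD n|^2\\
&+\alpha_7(\tr\DD)^2+(\alpha_0+\alpha_8)(\tr\DD)(nn:\DD).
\end{aligned}
\end{equation}

\begin{Proposition}\label{coef}
Let $a=\frac12\beta_2+\alpha_7$, $b=\alpha_7+\frac12(\alpha_0+\alpha_8)$ and $c=\beta_1+\beta_2+\beta_3+\alpha_0+\alpha_7+\alpha_8$. There is $\nu>0$ such that $\CQ_n(\DD)\ge\nu|\DD|^2$ for all unit $n$ and all symmetric $\DD$ if and only if
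\[
\beta_2>0,\qquad2\beta_2+\beta_3>0,\qquad a>0,\qquad ac>b^2 .
\]
\end{Proposition}

\begin{proof}
Rotate so that $n=e_3$, and put $x=D_{11}+D_{22}$ and $y=D_{33}$. Then
\[
\CQ_n=2\beta_2D_{12}^2+\tfrac12\beta_2(D_{11}-D_{22})^2+(2\beta_2+\beta_3)(D_{13}^2+D_{23}^2)+ax^2+2bxy+cy^2 .
\]
The six variables in this expression are independent.
\end{proof}

\section{A relaxed formulation of the system}

From now on $\gamma>d/2$, and $\nu$ is as in Proposition \ref{coef}. For $n\in\R^3$ we define
\begin{align*}
A(n)M={}&\nu\DD+(\beta_2-\nu)|n|^4\DD+\beta_1(nn:\DD)nn+\tfrac12\beta_3|n|^2(n\otimes\DD n+\DD n\otimes n)\\
&+\alpha_7|n|^4(\tr\DD)I+|n|^2\big(\alpha_8(\tr\DD)nn+\alpha_0(nn:\DD)I\big).
\end{align*}
If $|n|=1$, then \eqref{stress} reads $\sigma^L=A(n)\na v+B(n)^*h$. For every $n$, homogeneity gives
\begin{equation}\label{pos}
A(n)M:M=\nu|\DD|^2+|n|^4\big(\CQ_{n/|n|}(\DD)-\nu|\DD|^2\big)\ge\nu|\DD|^2 .
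\end{equation}

Let $\omega\ge0$ be a radial mollifier supported in $B_1$. Put $J_\ve=\omega_\ve*$ and $J_0=\mathrm{Id}$. For $\ve,\delta\in[0,1]$ and $\lambda\in(0,1]$ we consider
\begin{equation}\label{app}
\left\{\begin{aligned}
&\rho_t+\dv(\rho w)=-\delta\rho^{\gamma+1},\\
&(\rho v)_t+\dv(\rho w\otimes v)+\na J_\ve p=\dv S-\delta\rho^{\gamma+1}v-J_\ve\big((\na n)h\big),\\
&n_t+w\cdot\na n+B(n)\na v=\mu_1h,
\end{aligned}\right.
\end{equation}
where
\[
w=J_\ve v,\quad p=\rho^\gamma,\quad S=A(n)\na v+B(n)^*h,\quad h=\Delta n+\lambda^{-2}(1-|n|^2)n .
\]
Put $F_\lambda(n)=\frac1{4\lambda^2}(1-|n|^2)_+^2$ and $e=\frac12|\na n|^2+F_\lambda(n)$. Multiply the three equations by $\frac{\gamma}{\gamma-1}\rho^{\gamma-1}-\frac12|v|^2$, by $v$ and by $-h$. The same cancellations occur as in Section 2. With $E=\int\frac12\rho|v|^2+\frac p{\gamma-1}+e$, smooth solutions therefore satisfy, with equality,
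\begin{equation}\label{en}
E(t)+\int_0^t\!\!\int A(n)\na v:\na v+\mu_1|h|^2+\frac\delta2\rho^{\gamma+1}|v|^2+\frac{\delta\gamma}{\gamma-1}p^2\le E(0).
\end{equation}

By a \emph{solution} of \eqref{app} we mean a distributional solution of the initial value problem with $\rho\ge0$, $|n|\le1$, $v\in L^2_tH^1_x$ and $n\in L^2_tH^2_x$, which satisfies \eqref{en} for almost every $t$. We also require, including the initial datum,
\begin{equation}\label{ren}
b(\rho)_t+\dv(b(\rho)w)=(b(\rho)-\rho b'(\rho))\dv w-\delta p\rho b'(\rho)
\end{equation}
for all $b\in C^1[0,\infty)$ such that $b'$ has compact support.

For $\delta>0$ we take smooth $\rho_0^\delta>0$ and $v_0^\delta$ such that, as $\delta\to0$, $\rho_0^\delta\to\rho_0$ in $L^\gamma$ and $(\rho_0^\delta)^{1/2}v_0^\delta\to m_0/\sqrt{\rho_0}$ in $L^2$. The initial director is always $n_0$. We assume that $\delta$ is small and that $T\le\delta^{-1/2}$, and we write $Q=(0,T)\times\T^d$ and $q=\frac{2\gamma}{\gamma+1}$.

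By \eqref{en}, $\|\delta\rho^{\gamma+1}\|_{L^q(Q)}\le C\delta^{1-1/q}$. The mass lost up to time $T$ is thus at most $C(\delta T)^{1-1/q}$, and at least half of the mass remains. We now use \eqref{pos}, Korn's inequality and the inequality $\|v\|_2\le C(\|\na v\|_2+\|\sqrt\rho\,v\|_2)$. For some $a>1$ we obtain the following bounds, uniformly in $\ve,\delta,\lambda$:
\begin{equation}\label{bds}
\begin{gathered}
\rho\in L^\infty_tL^\gamma_x,\qquad\rho v\in L^\infty_tL^q_x,\qquad v,w\in L^2_tH^1_x,\qquad e\in L^\infty_tL^1_x,\\
h,\ S,\ n_t+w\cdot\na n\in L^2(Q),\qquad\rho w\otimes v\in L^a(Q),\\
\delta\rho^{\gamma+1}v,\ J_\ve((\na n)h)\in L^a_tL^1_x .
\end{gathered}
\end{equation}
Moreover $\delta\rho^{\gamma+1}v\to0$ in $L^1(Q)$ as $\delta\to0$. Since $\gamma>d/2$, we can fix $s\in(1,2)$ such that $W^{1,s}$ embeds compactly in $L^{q'}$.

\begin{Lemma}\label{galerkin}
If $\ve,\delta>0$, then \eqref{app} has a solution on $(0,\delta^{-1/2})$.
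\end{Lemma}

\begin{proof}
Replace $n$ in $A$ and $B$ by $n/\max(1,|n|)$. Let $\mathcal P_K$ be the projection onto the space $X_K$ of trigonometric polynomials of degree at most $K$. We seek $v$ and $n$ in $X_K$. We keep the first equation, project the other two, and take $h=\mathcal P_K(\Delta n-\na F_\lambda(n))$.

Given $v$, the first equation has a smooth positive solution by characteristics. The third is then a globally Lipschitz ODE. The mass matrix of the second is positive definite, so Schauder's theorem gives a local solution. The cancellations and \eqref{pos} hold for any vector in the arguments of $A$ and $B$. Hence \eqref{en} holds with equality, and the solution extends to $(0,\delta^{-1/2})$.

Uniformly in $K$, the field $w$ is bounded in $L^2_tC^2_x$. Thus $\rho$ and $1/\rho$ are bounded, and $\rho$ is precompact in $C(\overline Q)$. Next, $n$ is bounded in $L^2_tH^2_x\cap H^1_tL^2_x$, so $\na n$ is precompact in $L^2(Q)$. Finally, $\pa_t\mathcal P_K(\rho v)$ is bounded in $L^2_tH^{-3}_x$, so $\rho v$ is precompact in $L^2_tH^{-1}_x$. We can therefore let $K\to\infty$ in every term.

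Let $\Gamma(n)=\frac12(|n|-1)_+^2$, and multiply the limiting director equation by $\na\Gamma(n)$. This vector is parallel to $n$, so the term containing $B$ drops out. It vanishes for $|n|\le1$, so the penalty drops out too. Since $\Gamma$ is convex,
\[
\frac d{dt}\int\Gamma(n)\le\|\dv w\|_\infty\int\Gamma(n).
\]
Hence $|n|\le1$, and the modification of $A$ and $B$ has no effect.
\end{proof}

\begin{Lemma}\label{pressure}
There is $\theta>0$ such that solutions with $\ve=0$ and $T+1\le\delta^{-1/2}<\infty$ satisfy $\int_Q\rho^{\gamma+\theta}\le C$, uniformly in $\delta$ and $\lambda$.
\end{Lemma}

\begin{proof}
Let $b=(1+\rho)^\theta$. By truncation, \eqref{ren} holds for this $b$. Call its right side $R$. The function $b$ is bounded in $L^\infty_tL^{\gamma/\theta}_x$, and $\delta\rho^{\gamma+\theta}$ is bounded in $L^{2\gamma/(\gamma+\theta)}_{t,x}$. So for small $\theta$, $R$ is bounded in $L^s_{t,x}$ and $bv$ is bounded in $L^2_tL^{q'}_x$.

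Put $\varphi=\na\Delta^{-1}b$, where $\Delta^{-1}$ acts on the part with mean zero. Then $\varphi$ is bounded in $L^\infty_{t,x}$, and $\na\varphi$ is bounded in $L^\infty_tL^{\gamma/\theta}_x$. Also $\varphi_t=\na\Delta^{-1}(R-\dv(bv))$ is bounded in $L^s_tL^{q'}_x$. Test the momentum equation with $\psi(t)\varphi$, where $\psi\ge0$ equals $1$ on $[0,T]$ and vanishes near $T+1$. This is allowed because $p\in L^2$. By \eqref{bds}, all terms other than $\iint\psi\,p\,(b-\int b)$ are bounded. So is $\iint\psi\,p\int b$, and the lemma follows.
\end{proof}

\section{Compactness of the density}

\begin{Proposition}\label{compact}
Let $(\rho_j,v_j,n_j)$ solve \eqref{app} on $(0,T)$ with parameters $(\ve_j,\delta_j,\lambda_j)$. Assume that \eqref{bds} holds uniformly and that $\rho_j(0)\to\rho_0$ in $L^\gamma$. Assume also one of the following:
\begin{itemize}
\item[(I)] $\delta_j=\delta>0$, $\ve_j\to0$, and $p_j$ is bounded in $L^2(Q)$;
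\item[(II)] $\ve_j=0$, $\delta_j\to\delta=0$, and $p_j$ is bounded in $L^a(Q)$ for some $a>1$.
\end{itemize}
Then a subsequence of $\rho_j$ converges almost everywhere.
\end{Proposition}

By \eqref{bds} and the Aubin--Lions lemma, we may assume that $v_j,w_j\rightharpoonup v$ in $L^2_tH^1_x$ and
\begin{equation}\label{conv}
\rho_j\to\rho\ \text{ in }C_tH^{-1}_x,\qquad\rho_jv_j\to\rho v\ \text{ in }C_tW^{-1,s'}_x,\qquad n_j\to n\ \text{ in }C_tL^2_x .
\end{equation}
We may also assume that $\rho_j$ generates a Young measure. For a function $b$ of the density, $\overline b$ and $\Var b$ denote its mean and variance under this measure, and $P=\overline p$. We must show that $P=\rho^\gamma$.

To avoid further extractions, all limits in $j$ are taken along a fixed free ultrafilter. A bar over any other sequence denotes its weak limit. The proof has five steps.

\medskip\noindent{\bf Step 1.} Slow sequences.

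Let $\CD_jg=\pa_tg+\dv(gw_j)-g\dv w_j$. We call $g=(g_j)$ \emph{slow} if $g_j$ is bounded in $L^r(Q)$ for every $r<\infty$, and $\CD_jg_j$ is bounded in $L^\sigma(Q)$ for every $\sigma<2$. By \eqref{ren}, $b(\rho_j)$ is slow if $b'$ has compact support. Multiplication by a smooth function preserves slow sequences.

Let $R$ be either $J_\eta$ or $\pa_i\pa_k\Delta^{-1}$. The commutator estimates of DiPerna--Lions \cite{DL} and Calder\'on \cite{C,CM} state that
\[
\|\dv(wRg-R(wg))\|_{L^\sigma}\le C\|\na w\|_{L^2}\|g\|_{L^r},\qquad\tfrac1\sigma=\tfrac12+\tfrac1r\in(\tfrac12,1),
\]
with $C$ independent of $\eta$. Hence $R$ preserves slow sequences, with bounds uniform in $\eta$. The same is then true of $J=(J_{\ve_j})$, and of the orthogonal projection $\BP=\na\Delta^{-1}\dv$ of matrix fields onto gradients.

By the Aubin--Lions lemma, a slow sequence converges strongly in $L^2_tH^{-1}_x$. Therefore
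\begin{equation}\label{gv}
\overline{gv}=\overline{gw}=\overline g\,v .
\end{equation}
We claim also that
\begin{equation}\label{gn}
\overline{g\,\CD n}=\overline g\,(n_t+v\cdot\na n).
\end{equation}
Indeed, $G_j=\pa_tg_j+\dv(g_jw_j)$ converges weakly in $L^\sigma$ to $\overline G=\pa_t\overline g+\dv(\overline gv)$. For $\chi\in C_c^\infty(Q)$, testing with $\chi n_j$ gives
\[
\int_Q\chi g_j\CD_jn_j=-\int_Qn_jg_j(\chi_t+w_j\cdot\na\chi)-\int_Q\chi n_jG_j .
\]
Since $n_j\to n$ in every $L^r$, the right side converges to the same expression in $n,\overline g,v,\overline G$. Testing the equation for $\overline g$ with $\chi n$ now gives \eqref{gn}.

\medskip\noindent{\bf Step 2.} A Hilbert space of oscillations.

Give the bounded sequences in $L^2(Q)$ the product $(f,g)=\lim\int_Qf_jg_j$, factor out the null sequences, and complete. The resulting Hilbert space contains $L^2(Q)$ as the constant sequences. Let $\mathcal H$ be the closure of the slow sequences. It contains $L^2(Q)$, since smooth functions are slow. Let $\Pi$ be the orthogonal projection onto $\mathcal H\ominus L^2(Q)$. For slow $g$ we have $\Pi g=g-\overline g$.

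Multiplication by $\chi\in L^\infty(Q)$ preserves $\mathcal H$, as one sees by approximating $\chi$ boundedly and almost everywhere by smooth functions. The operators $\chi$, $\BP$ and $J$ are self-adjoint and preserve both $\mathcal H$ and $L^2(Q)$. Hence they commute with $\Pi$.

For $f,g\in\mathcal H$ there is a function $\langle f,g\rangle\in L^1(Q)$ such that $(\chi f,g)=\int_Q\chi\langle f,g\rangle$ for all $\chi\in L^\infty$. For slow sequences it is $\overline{fg}$. The definition extends by continuity, because $\|\langle f,g\rangle\|_{L^1}\le\|f\|\|g\|$. In particular, $\|\Pi b(\rho_j)\|^2=\int_Q\Var b$ when $b'$ has compact support.

Put $V=\Pi(\na v_j)$. By \eqref{gv} and \eqref{gn}, $\Pi(v_j)=0$ and $\Pi(\CD_jn_j)=0$. For smooth $\chi$ it follows that $\chi V=\Pi(\na(\chi v_j))$, so
\begin{equation}\label{grad}
\BP(\chi V)=\chi V .
\end{equation}
The director equation gives $\mu_1h_j=\CD_jn_j+B(n_j)\na v_j$. The matrices $A(n_j)$ and $B(n_j)$ converge in every $L^r$, so when we pair with a slow sequence we may replace them by $A(n)$ and $B(n)$. Consequently
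\begin{equation}\label{PiS}
\Pi(S_j)=\big(A(n)+\gamma_1B(n)^*B(n)\big)V .
\end{equation}
The matrix on the right is nonnegative by \eqref{pos}. This is where the structure of Sections 2 and 3 enters.

\medskip\noindent{\bf Step 3.} The inertia does not act on slow oscillations.

We claim that for every slow matrix field $G$,
\begin{equation}\label{balance}
\lim\int_Q(S_j-J_{\ve_j}p_j\,I):\BP(G_j-\overline G)=0 .
\end{equation}
By uniform integrability, we may assume that $G$ has compact support in time. Put $\varphi_j^\eta=\Delta^{-1}\dv(G_j-J_\eta G_j)$. By Step 1, $\na\varphi^\eta_j$ is slow, uniformly in $\eta$. By Morrey's inequality, $\|\varphi_j^\eta\|_{L^r_tL^\infty_x}\le C_r\eta^{1/2}$ for $r\ge6$.

The identity $\na\CD_j\varphi=\CD_j\na\varphi+\na w_j\na\varphi$ shows that $\CD_j\varphi_j^\eta$ is bounded in $L^s_tW^{1,s}_x$. As $\eta\to0$, it tends to zero in distributions, uniformly in $j$. By \eqref{conv}, the momenta lie in a compact subset of the dual space. Hence
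\[
\sup_j\Big|\int_Q\rho_jv_j\cdot\CD_j\varphi_j^\eta\Big|\to0\qquad(\eta\to0).
\]
By \eqref{bds}, the last two terms of the momentum equation contribute $O(\eta^{1/2})$ when tested with $\varphi^\eta_j$. This test function is admissible, since $\na\varphi_j^\eta$ lies in every $L^r$ and $\pa_t\varphi_j^\eta\in L^s_tL^{q'}_x$. Thus
\[
\sup_j\Big|\int_Q(S_j-J_{\ve_j}p_jI):\BP(G_j-J_\eta G_j)\Big|\to0\qquad(\eta\to0).
\]
In every $L^r$ we have $J_\eta G_j\to J_\eta\overline G$ as $j\to\infty$, and $J_\eta\overline G\to\overline G$ as $\eta\to0$. This proves \eqref{balance}.

\medskip\noindent{\bf Step 4.} The work of the oscillating pressure is nonnegative.

Fix a smooth concave function $T_1$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Set $T_k(z)=kT_1(z/k)$. We first show that
\begin{equation}\label{var}
\Var p\in L^1(Q).
\end{equation}
In case (I) this is immediate. In case (II), take $G=T_k(p_j)I$ in \eqref{balance}. Since $T_k$ is nondecreasing and $1$-Lipschitz,
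\[
\int_Q\Var T_k(p)\le\int_Q\Big(\overline{pT_k(p)}-P\,\overline{T_k(p)}\Big)\le C\Big(\int_Q\Var T_k(p)\Big)^{1/2}.
\]
Fatou's lemma gives \eqref{var}.

The variance of $b$ is half the mean of $|b(\rho')-b(\rho'')|^2$ under the product of two copies of the Young measure. By \eqref{var} and dominated convergence, $\Pi T_k(p_j)$ therefore converges in $\mathcal H$ to some $\pi$ as $k\to\infty$. For slow $g$, the higher integrability of $p_j$ gives $\lim\int_Qp_j(g_j-\overline g)=(\pi,g)$. So \eqref{balance} becomes
\[
(\Pi S,\BP G)=(\pi,J\tr\BP G),
\]
and this extends by density to all $G\in\mathcal H$.

Take $G=\chi V$ with $\chi$ smooth. We use \eqref{grad}, the identity $J\tr V=\Pi(\dv w_j)$, and the fact that $[J_{\ve_j},\chi]\to0$ in operator norm. Together with \eqref{PiS}, they give
\begin{equation}\label{Z}
Z:=\langle\pi,\Pi(\dv w_j)\rangle=\big\langle(A(n)+\gamma_1B(n)^*B(n))V,V\big\rangle\ge0 .
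\end{equation}

\medskip\noindent{\bf Step 5.} No oscillation is created.

Let $\CD=\pa_t+v\cdot\na$. Let $z$ stand for the $\sigma$-th power of the density, where $\sigma=1$ or $\gamma$. Put $y_k=\overline{T_k(z)}$ and $b_k=T_k(z)-\sigma zT_k'(z)$. Passing to the limit in \eqref{ren} gives
\[
\CD y_k=-\sigma\overline{zT_k'(z)}\dv v+\langle\Pi b_k,\Pi\dv w_j\rangle-\delta\sigma\overline{pzT'_k(z)},\qquad y_k(0)=T_k(\rho_0^\sigma).
\]
The functions $b_k$ are uniformly Lipschitz in $z$ and converge pointwise to $(1-\sigma)z$. The variance of the density is at most $C(1+\Var p)$. By \eqref{var} and dominated convergence, the middle term thus converges in $L^1$, to $0$ if $\sigma=1$ and to $(1-\gamma)Z$ if $\sigma=\gamma$. The last term is absent in case (II), and in case (I) it converges in $L^1$ by monotonicity.

Since $y_k$ is bounded and $v\in L^2_tH^1_x$, we may renormalize this equation \cite{DL} with any $\beta\in C^1$ whose derivative has compact support. As $\overline{zT_k'(z)}\le y_k$, we can then let $k\to\infty$. We obtain, with the initial values $\beta(\rho_0^\gamma)$ and $\beta(\rho_0)$,
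\begin{align}
\CD\beta(P)&=-\beta'(P)\big(\gamma P\dv v+(\gamma-1)Z+\gamma\delta\,\overline{p^2}\big),\label{eqP}\\
\CD\beta(\rho)&=-\beta'(\rho)\big(\rho\dv v+\delta\,\overline{p\rho}\big).\label{eqrho}
\end{align}

Let $Y=P^{1/\gamma}\ge\rho$ and $G_k(z)=T_k(z)-zT_k'(z)$. In \eqref{eqP} take $\beta(P)=T_k((P+\tau)^{1/\gamma})$. Integrate, discard $Z$ by \eqref{Z}, and let $\tau\to0$. H\"older's inequality gives $\overline{p\rho}\,P\le\rho\,\overline{p^2}$, so $Y\overline{p^2}/P\ge\overline{p\rho}$ where $P>0$. Subtracting \eqref{eqrho} with $\beta=T_k$, we find for almost every $t$ that
\[
\int\big(T_k(Y)-T_k(\rho)\big)(t)\le\int_Q|G_k(Y)-G_k(\rho)||\dv v|+\delta\int_Q|T_k'(\rho)-T_k'(Y)|\,\overline{p\rho}.
\]
The last integral tends to zero as $k\to\infty$. For the other one, note that
\[
|G_k(Y)-G_k(\rho)|\le C(Y-\rho)\mathbf 1_{Y>k}.
\]
For $P\ge1$ and $z\ge0$ we have $P^{1/\gamma}-z^{1/\gamma}\le(P-z)_+$. Hence $Y-\rho\le(\Var p)^{1/2}$ on $\{Y\ge1\}$, and this integral also tends to zero by \eqref{var}.

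Thus $Y=\rho$. By strict convexity the Young measure is a Dirac mass, and Proposition \ref{compact} is proved. \qed

\section{Global existence in dimension two}

We first remove the three parameters. This part of the argument holds for both $d=2$ and $d=3$.

\begin{Proposition}\label{relaxed}
Let $\gamma>d/2$ and $\lambda\in(0,1]$. For all data \eqref{data}, the system \eqref{app} with $\ve=\delta=0$ has a global solution. It satisfies \eqref{bds} and the bound of Lemma \ref{pressure}, uniformly in $\lambda$.
\end{Proposition}

\begin{proof}
Start from Lemma \ref{galerkin}. Let $\ve\to0$, using case (I) of Proposition \ref{compact}. Then let $\delta\to0$, using Lemma \ref{pressure}, case (II) and a diagonal argument in $T$.

In both limits the density converges almost everywhere. This identifies the pressure, the damping terms and the terms of \eqref{ren}, all of which are uniformly integrable. The convective terms converge by \eqref{conv}. For fixed $\lambda$ the directors are bounded in $L^2_tH^2_x$, so $\na n_j\to\na n$ in $L^2(Q)$. This identifies $(\na n)h$. The remaining terms are products of a strongly and a weakly convergent factor. Each dissipation term in \eqref{en} is a nonnegative quadratic form whose coefficients converge almost everywhere, and so is lower semicontinuous.
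\end{proof}

Now take these solutions with $\lambda_j\to0$, and apply case (II) once more. The limit has $|n|=1$. By the same arguments, all terms converge except possibly
\[
f_j=(\na n_j)h_j .
\]
Let $h$ be the weak limit of $h_j$. Then \eqref{dir} holds, and multiplying it by $n$ gives $n\cdot h=0$. Also $n_j\times h_j=\pa_i(n_j\times\pa_in_j)$, so $n\times h=\pa_i(n\times\pa_in)$. Testing this with $n\times\varphi$ gives $h=\Delta n+|\na n|^2n$.

Hence the third equation of \eqref{EL} holds, $S_j\rightharpoonup\sigma^L$ by \eqref{stress}, and \eqref{EI} follows from \eqref{en}. It remains only to find the limit of $f_j$.

We record some facts at a fixed time, dropping the index $j$. Put $u=1-|n|^2\in[0,1]$. Then
\begin{equation}\label{noether}
\dv(\na n\odot\na n-eI)=f .
\end{equation}
Multiplying the definition of $h$ by $n$ bounds $\int\lambda^{-2}u|n|^2$. The energy bounds $\int\lambda^{-2}u^2$, and $u=u|n|^2+u^2$. Therefore
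\begin{equation}\label{L1}
\|\lambda^{-2}u\|_{L^1}+\|\Delta n\|_{L^1}+\|\Delta u\|_{L^1}\le C(1+\|h\|_{L^2}).
\end{equation}
Since $\omega$ is radial, $\na n-J_r\na n$ is the convolution of $\Delta n$ with a kernel bounded by $C|y|^{1-d}\mathbf 1_{B_r}$. With $\mathcal M$ the Hardy--Littlewood maximal operator, it follows that
\begin{equation}\label{kernel}
|\na n-J_r\na n|\le Cr\,\mathcal M(\Delta n),\qquad\|\na n-J_r\na n\|_{L^1}\le Cr\|\Delta n\|_{L^1}.
\end{equation}
By \eqref{conv}, \eqref{L1} and \eqref{kernel}, $\na n_j\to\na n$ in $L^1(Q)$. Likewise $\na n_j(t)\to\na n(t)$ in $L^1$ along any subsequence for which $\|h_j(t)\|_2$ is bounded.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $d=2$, and put $F_j=F_{\lambda_j}(n_j)$. Write the $2\times2$ tensor in \eqref{noether} as $\Xi_j-F_jI$, where $\Xi_j=\na n_j\odot\na n_j-\frac12|\na n_j|^2I$ is trace free. Let $\Xi$ be the same expression in $n$. Fix a time $t$ and a subsequence along which $\|h_j(t)\|_2$ is bounded. Then $f_j(t)$ is bounded in $L^1$.

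\medskip\noindent{\bf Step 1.} The penalty tends to zero in $L^1$.

After extraction, $F_j$ and $\Xi_j$ converge weakly as measures. Let $F$ be the limit of $F_j$. Test the limit of \eqref{noether} with $(x-x_0)\chi((x-x_0)/r)$, where $\chi$ is a cutoff, and let $r\to0$. The right side is a finite measure and the limit of $\Xi_j$ is trace free, so we get $F(\{x_0\})=0$.

By \eqref{L1}, $\int_{\{u_j<\sigma\}}F_j\le C\sigma$. The interior $H^2$ estimate at scale $\lambda_j$ gives
\[
|n_j(x)-n_j(y)|\le C\big(|x-y|/\lambda_j\big)^{1/2}\qquad\text{for }|x-y|\le\lambda_j .
\]
So $u_j(x)\ge\sigma$ implies $\int_{B_{\lambda_j}(x)}F_j\ge c(\sigma)>0$. Hence $\{u_j\ge\sigma\}$ is covered by at most $C(\sigma)$ balls of radius $2\lambda_j$. Thus $F$ has mass at most $C\sigma$ outside a finite set. As $F$ has no atoms and $\sigma$ is arbitrary, $F=0$.

\medskip\noindent{\bf Step 2.} The limit of the stress.

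On trace-free symmetric $2\times2$ tensors, the divergence is the Cauchy--Riemann operator. So \eqref{noether} gives
\[
\Xi_j=\Big(\int\Xi_j+Kf_j\Big)+RF_j,
\]
where $K$ is a multiplier of order $-1$ and $R$ is a singular integral. The bracket is precompact in $L^1$. By Step 1, $RF_j\to0$ in distributions, and also in measure by the weak $(1,1)$ inequality. Since $\Xi_j\to\Xi$ in measure, the bracket converges to $\Xi$. Hence $\Xi_j-F_jI\to\Xi$ in distributions at time $t$.

Let $\varphi$ be a test function, and set $a_j(t)=\int(\Xi_j-F_jI-\Xi):\na\varphi\,dx$. These functions are uniformly bounded. We have shown that $a_j\mathbf 1_{\{\|h_j\|_2\le M\}}\to0$ almost everywhere, for each $M$. The set where $\|h_j\|_2>M$ has measure at most $C/M^2$. So $\int a_j\,dt\to0$, that is, $-f_j\to\dv\sigma^E$.
\end{proof}

\section{Global existence in dimension three}

Let $d=3$ and $\gamma>3$. We prove that
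\begin{equation}\label{goal}
f_j\to(\na n)h\qquad\text{in distributions}.
\end{equation}
The energy may concentrate on thin tubes. We show that a viscous fluid cannot carry a net force along such tubes.

We drop the index $j$ in Steps 1--5, where all constants are independent of $j$. Functions are extended periodically, and $T$ is an integer. Put
\[
\mm=e\,dx\,dt,\qquad\CG(t)=1+\|h(t)\|_{L^2}^2+\|v(t)\|_{H^1}^2 .
\]
Then $\mm(Q)$, $\int_0^T\CG$ and $\int_Q|f|$ are bounded. Fix an integer $\ell$ with $\ell(1-3/\gamma)\ge2$, and set
\begin{equation}\label{scales}
L=2^\ell,\qquad s_k=L^{-k},\qquad\tau_k=2^{-k}s_k,\qquad\text{so that}\quad s_k^{1-3/\gamma}\le4^{-k}.
\end{equation}
We use parameters $\kappa,\eta\in(0,\frac18)$ and $\Lambda>1$, and large integers $N$ and $k_0$.

\medskip\noindent{\bf Step 1.} Monotonicity.

Let $\Theta(t,x,r)=r^{-1}\int_{B_r(x)}e(t)$. Multiply \eqref{noether} by $y-x$ and integrate over $B_r(x)$. This gives
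\[
\pa_r\Theta\ge-r^{-1}\int_{B_r(x)}|f|\ge-C\|h(t)\|_2\,(\Theta/r)^{1/2}.
\]
Hence, for $r\le4$,
\begin{equation}\label{mono}
\sqrt\Theta+C\sqrt r\,\|h(t)\|_2\ \text{ is nondecreasing in }r,\qquad\Theta\le C\CG(t).
\end{equation}

\medskip\noindent{\bf Step 2.} Energy concentrates only where the director oscillates.

For an integer $i_0\ge1$, let $O$ be the set of points $(t,x)$ such that
\begin{equation}\label{osc}
\fint_{B_{s_i}(x)}\Big|n(t)-\fint_{B_{s_i}(x)}n(t)\Big|>\kappa\qquad\text{for some }i\ge i_0 .
\end{equation}
By the Poincar\'e and maximal inequalities, $|O|\le Cs_{i_0}^2/\kappa^2$. We claim that if $\lambda\le s_{i_0}$, then every measurable $E\subset Q\setminus O$ satisfies
\begin{equation}\label{tail}
\int_E|\na n|^2\le C\kappa^{1/3}+Cs_{i_0}^{-2}|E| .
\end{equation}

Fix $t$, and let $X_i=n\times\pa_in$. Then
\[
\pa_iX_i=n\times h,\qquad\pa_iX_k-\pa_kX_i=2\pa_in\times\pa_kn .
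\]
Replace $n$ by $\chi n$, where $\chi$ is a cutoff equal to $1$ on $B_4$. The divergence of the new field lies in $L^2(\R^3)$. Its curl consists of Jacobians of $H^1$ functions, and so lies in the Hardy space \cite{CLMS}. Riesz transforms are bounded on both spaces. Thus $\na X$ agrees on $B_4$ with the sum of an $L^2$ function and a Hardy function. By the maximal characterization of the Hardy space \cite{St}, the function
\[
X^*=\sup_{r\le1}\big|(y\omega)_r*\na X\big|
\]
satisfies $\|X^*\|_{L^1(\T^3)}\le C\CG(t)$. Since $\pa_r\omega_r=-\dv(y\omega)_r$, we have $|X-J_rX|\le CrX^*$.

Let $(t,x)\notin O$ and $r=s_i$ with $i\ge i_0$. Write $X=(n-c)\times\na n+c\times\na(n-c)$, where $c$ is the mean of $n$ on $B_r(x)$. H\"older's inequality and an integration by parts give
\[
|X(x)|\le C\Big(rX^*+\frac\kappa r+\kappa^{1/3}\big(\mathcal M|\na n|^{3/2}\big)^{2/3}\Big).
\]
Choose $r$ comparable to $\min\big(s_{i_0},(\kappa/X^*)^{1/2}\big)$. On the slice $E_t$ of $E$ we obtain
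\[
\int_{E_t}|X|^2\le C\kappa^{2/3}\CG(t)+Cs_{i_0}^{-2}|E_t| .
\]

Let $\sigma=\kappa^{1/3}$. On $\{u<\sigma\}$ we have $\frac12|\na n|^2\le|X|^2+\frac14|\na u|^2$. Testing $\Delta u$ with $\min(u,\sigma)$ and using \eqref{L1} gives $\int_{\{u<\sigma\}}|\na u|^2\le C\sigma\CG(t)$.

The set $\{u\ge\sigma\}$ has measure at most $C\lambda^2/\sigma^2$. Use \eqref{kernel} with $r=s_i$ comparable to $\sqrt\kappa\lambda$. Outside $O$ it gives
\[
|\na n|\le C\big(\kappa/r+r\lambda^{-2}+r\mathcal Mh\big)\le C\sqrt\kappa\,(\lambda^{-1}+\lambda\mathcal Mh).
\]
So this set contributes at most $C\kappa\sigma^{-2}\CG(t)$. Integrating in $t$ proves \eqref{tail}.

\medskip\noindent{\bf Step 3.} Regular points.

Let $I_k(t)$ be the interval $[m\tau_k,(m+1)\tau_k)$, $m\in\mathbb Z$, that contains $t$. Call $t$ \emph{good} if $\fint_{I_k(t)}\CG\le\Lambda$ for all $k\ge0$. The other times form a set of measure at most $C/\Lambda$. Put
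\[
W_k(t,x)=\fint_{I_k(t)}\Big[s_k^2\fint_{B_{2s_k}(x)}(|h|^2+|\na v|^2)+\Big(\fint_{B_{2s_k}(x)}|v|^6\Big)^{1/3}\Big]dt' .
\]
Call $(t,x)$ \emph{regular} if $t$ is good and $W_k(t,x)\le2^k$ for all $k\ge k_0$.

For almost every good $t$ we have $\CG(t)\le\Lambda$. By \eqref{mono} and Fubini's theorem, every periodic $g\ge0$ then satisfies
\[
\int r^2\Big(\fint_{B_r(x)}g\Big)e(t,x)\,dx\le C\Lambda\|g\|_{L^1}\qquad(r\le2).
\]
The Sobolev--Poincar\'e inequality and a telescoping sum give
\[
\Big(\fint_{B_{2s_k}(x)}|v|^6\Big)^{1/3}\le C\|v\|_2^2+C(k+1)\sum_{i=0}^ks_i^2\fint_{B_{2s_i}(x)}|\na v|^2 .
\]
It follows that $\int W_k\,e(t)\,dx\le C\Lambda^2(k+1)^2$. By Chebyshev's inequality,
\begin{equation}\label{irreg}
\mm\{\text{points that are not regular}\}\le\frac C\Lambda+C\Lambda^2\sum_{k\ge k_0}(k+1)^22^{-k}.
\end{equation}

Let $(t,x)$ be a regular point at which \eqref{osc} holds with index $i$. Suppose that $k_0\le k\le i\le k+N'$ for a given $N'$. The director equation gives $|n_t|\le C(|h|+|\na v|)+|v||\na n|$. So by \eqref{mono},
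\[
\int_{I_k(t)}\fint_{B_{s_i}(x)}|n_t|\le CL^{3N'}\tau_ks_k^{-1}(\Lambda W_k)^{1/2}\le CL^{3N'}\Lambda^{1/2}2^{-k/2}.
\]
For large $k_0$ this is less than $\kappa/4$. The oscillation in \eqref{osc} then exceeds $\kappa/2$ at all times in $I_k(t)$. By Poincar\'e's inequality and \eqref{mono}, there is an absolute constant $c_0>0$ such that
\begin{equation}\label{dense}
\Theta(t',x,r)\ge c_0\kappa^2-Cs_k\CG(t')\qquad\text{for a.e. }t'\in I_k(t)\text{ and }s_i\le r\le s_k .
\end{equation}

\medskip\noindent{\bf Step 4.} A criterion for a small net force.

Fix $y_0\in\T^3$. A \emph{box} of generation $k$ is a set $R=I_k(t)\times K$, where $K$ is a cube of the grid $y_0+s_k\mathbb Z^3$. Any two boxes are nested or disjoint. If $R$ contains a good time, then \eqref{mono} gives
\begin{equation}\label{upper}
\mm(R)\le\Lambda_1s_k\tau_k,\qquad\Lambda_1=C\Lambda .
\end{equation}
Put $f_R=\mm(R)^{-1}\int_Rf$, with $f_R=0$ if $\mm(R)=0$. For an integer $m$, let
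\[
U_m(R)=\sum_{R'}|f_{R'}-f_R|^2\,\mm(R'),
\]
where the sum runs over the boxes $R'\subset R$ of generation $k+m$.

\begin{Lemma}\label{local}
Given $\kappa,\Lambda,\eta$, there are integers $l,m$ and a number $\eta_1>0$ such that the following holds for large $k_0$. Let $R=I\times K$ have generation $k\ge k_0$ and contain a regular point $(t,x)$. Assume that
\begin{itemize}
\item[(a)] $\operatorname{dist}(x,\pa K)\ge s_{k+1}$;
\item[(b)] the inequality \eqref{dense} holds for $r=s_{k+1+l}$;
\item[(c)] $U_m(R)\le\eta_1^2\mm(R)$ and $s_k\fint_R|S|\le\eta_1$.
\end{itemize}
Then
\begin{equation}\label{bal}
\Big|\int_Rf\Big|\le\eta\Big(\mm(R)+\int_R|f|\Big),\qquad\mm(R)\ge\eta_1s_k\tau_k .
\end{equation}
\end{Lemma}

\begin{proof}
Let $a$ be a unit vector with $f_R=|f_R|a$, and let $\theta=L^{-l}$. Let $\chi$ be a nonincreasing cutoff, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Put
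\[
\psi(r)=\chi(r)(r^2+\theta^2)^{-3/4},\qquad\Psi(y)=\operatorname{curl}\big(\psi(|y|)\,a\times y\big).
\]
With $r=|y|$ and an absolute constant $C_0$, we have
\[
a\cdot\Psi=2\psi+r\psi'\big(1-(a\cdot y/r)^2\big)\ge2\psi+r\psi'\ge\tfrac12\psi-C_0 .
\]
Let $\zeta$ be a cutoff supported in $I$, equal to $1$ on its middle half, with $|\zeta'|\le C/\tau_k$. Define
\[
\Phi(t',y)=\zeta(t')\,\Psi\big((y-x)/s_{k+1}\big).
\]
This field is divergence free, and by (a) it is supported in $R$. We have $\psi\ge\frac12\theta^{-3/2}$ on $[0,\theta]$. So for large $k_0$, (b) gives
\[
\int a\cdot\Phi\,d\mm\ge\frac{c_0\kappa^2}{16L}\,\theta^{-1/2}s_k\tau_k-C_0\mm(R).
\]
By \eqref{upper}, we can fix $l$, depending only on $\kappa$ and $\Lambda$, so that
\begin{equation}\label{corr}
\int a\cdot\Phi\,d\mm\ge\Lambda_1s_k\tau_k\ge\mm(R).
\end{equation}
Below, $C_1$ denotes constants that may depend on $\kappa$ and $\Lambda$. Since $|\Phi|\le C_1$, \eqref{corr} also gives $s_k\tau_k\le C_1\mm(R)$.

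On each box $R'\subset R$ of generation $k+m$, the oscillation of $\Phi$ is at most $C_12^{-m}$. Freeze $\Phi$ on these boxes, and use \eqref{corr} and the Cauchy--Schwarz inequality. We get
\[
\Big|\int_Rf\Big|\le f_R\cdot\int\Phi\,d\mm\le\Big|\int\Phi\cdot f\Big|+C_1\big(U_m(R)\mm(R)\big)^{1/2}+C_12^{-m}\int_R|f| .
\]
Now test the momentum equation with $\Phi$. The pressure drops out, and
\[
\Big|\int\Phi\cdot f\Big|\le C_1\int_R\Big(\frac{|S|}{s_k}+\frac{\rho|v|}{\tau_k}+\frac{\rho|v|^2}{s_k}\Big).
\]
At all times $(\fint_K\rho^\gamma)^{1/\gamma}\le Cs_k^{-3/\gamma}$. By H\"older's inequality, (c), \eqref{scales} and $W_k\le2^k$, the right side is at most
\[
C_1s_k\tau_k\Big(\eta_1+s_k^{1-3/\gamma}\big(2^kW_k^{1/2}+W_k\big)\Big)\le C_1\mm(R)\big(\eta_1+2^{-k/2}\big).
\]
It remains to take $m$ large, $\eta_1$ small and $k_0$ large.
\end{proof}

\noindent{\bf Step 5.} Most of the oscillation set is covered by such boxes.

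Take $i_0=k_0+l+N$. For $z=(t,x)\in O$, let $i(z)$ be the least index in \eqref{osc}. Consider the $N$ generations
\[
i(z)-l-N\le k\le i(z)-l-1 .
\]
They are all at least $k_0$. If $z$ is regular and $k_0$ is large, then (b) holds for each of them, by Step 3 with $N'=l+N$.

We turn to (a), and choose $y_0$ at random. Condition (a) holds if, in base $L$, the $(k+1)$-th digit of each coordinate of $x-y_0$ differs from $0$ and $L-1$. These events are independent in $k$ and have probability at least $1/8$. By Chebyshev's inequality, fewer than $N/16$ of the $N$ events occur with probability at most $C/N$. By Fubini's theorem we can fix $y_0$ so that (a) holds for at least $N/16$ of the generations, except on a subset of $O$ of $\mm$-measure at most $C/N$.

Finally we consider (c). The averages $f_R$ form the martingale of $f/e$ with respect to $\mm$, and $\int|f/e|^2d\mm\le2\int_Q|h|^2$. Orthogonality of the increments gives
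\[
\sum_RU_m(R)\le Cm .
\]
Let $\mathcal F$ be the family of boxes satisfying \eqref{upper}, and let $s_R$ be the spatial side of $R$. For any box $R_0$, summing first inside each maximal member of $\mathcal F$ in $R_0$ gives
\[
\sum_{R\in\mathcal F,\ R\subset R_0}s_R^2\,\mm(R)\le2\Lambda_1|R_0| .
\]
The dyadic Carleson embedding theorem \cite{NTV} states that nonnegative weights $a_R$ with $\sum_{R\subset R_0}a_R\le C|R_0|$ satisfy $\sum a_R(\fint_Rg)^2\le4C\|g\|_2^2$. Hence
\[
\sum_{R\in\mathcal F}\mm(R)\Big(s_R\fint_R|S|\Big)^2\le C\Lambda_1 .
\]
So the members of $\mathcal F$ that violate (c) satisfy $\sum\mm(R)\le C_2$, where $C_2$ is independent of $N$ and $k_0$. The points that lie in at least $N/32$ of these boxes have $\mm$-measure at most $32C_2/N$.

Every other regular point of $O$ thus lies in a box to which Lemma \ref{local} applies. Let $U$ be the union of all boxes of generation at least $k_0$ that satisfy \eqref{bal}. It is the disjoint union of the maximal ones. With \eqref{irreg} and the second inequality of \eqref{bal}, we obtain
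\begin{equation}\label{cover}
\mm(O\setminus U)\le\frac C\Lambda+\frac{C+32C_2}N+C\Lambda^2\sum_{k\ge k_0}(k+1)^22^{-k},\qquad|U|\le\frac{Cs_{k_0}^2}{\eta_1}.
\end{equation}

\medskip\noindent{\bf Step 6.} Proof of \eqref{goal}.

We restore the index $j$, and let $E_j=Q\setminus(O_j\cup U_j)$. For a smooth test function $\varphi$,
\begin{align*}
\int_Q\varphi\cdot\big(f_j-(\na n)h_j\big)={}&\int_{U_j}\varphi\cdot f_j+\int_{O_j\setminus U_j}\varphi\cdot f_j\\
&+\int_{E_j}\varphi\cdot(\na n_j-\na n)h_j-\int_{O_j\cup U_j}\varphi\cdot(\na n)h_j .
\end{align*}
We estimate the four terms in turn.
\begin{itemize}
\item Freezing $\varphi$ on each maximal box and using \eqref{bal} bounds the first by $C(\eta+s_{k_0})$.
\item The second is at most $C\mm_j(O_j\setminus U_j)^{1/2}$.
\item For the third, recall that $\na n_j\to\na n$ in measure. Apply \eqref{tail} on $E_j\cap\{|\na n_j-\na n|>1\}$, whose measure tends to zero, and bounded convergence on the rest of $E_j$. The upper limit of this term is at most $C\kappa^{1/6}$.
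\item The fourth is at most $C\|\na n\|_{L^2(O_j\cup U_j)}$. This tends to zero as $k_0\to\infty$, uniformly in $j$, because $|O_j\cup U_j|$ does.
\end{itemize}
Let $j\to\infty$, then $k_0\to\infty$, then $N\to\infty$. By \eqref{cover}, the upper limit of the absolute value of the left side is at most $C(\eta+\Lambda^{-1/2}+\kappa^{1/6})$. Here $C$ does not depend on $\eta$, $\Lambda$ or $\kappa$. Since $h_j\rightharpoonup h$ in $L^2(Q)$, \eqref{goal} follows. Hence $(\rho,v,n)$ is a global weak solution in force form.

\medskip\noindent{\bf Step 7.} Partial regularity.

For almost every $t$, Fatou's lemma gives a subsequence along which $\|h_j(t)\|_2$ is bounded. After a further extraction, $e_j(t)\,dx$ converges to a finite measure $\mu\ge\frac12|\na n(t)|^2dx$. This measure inherits \eqref{mono}. For $\ve_0>0$, the set
\[
\Sigma=\Big\{x:\ \lim_{r\to0}r^{-1}\mu(B_r(x))\ge\ve_0\Big\}
\]
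has finite one-dimensional Hausdorff measure, by the Vitali covering lemma. If $x\notin\Sigma$, monotonicity gives $r^{-1}\int_{B_r(y)}|\na n(t)|^2\le C\ve_0$ for all balls in some neighbourhood of $x$.

We use the following case of Sharp's theorem \cite[Theorem 1.2]{Sh}. Suppose that $-\Delta U=\Upsilon\cdot\na U+g$ in a ball of $\R^3$, with $\Upsilon$ antisymmetric and $g\in L^2$. If $\sup r^{-1}\int_{B_r}|\na U|^2$ is finite and $\sup r^{-1}\int_{B_r}|\Upsilon|^2$ is small enough, then $\na U\in L^4_{\rm loc}$.

For small $\ve_0$ this applies to $n(t)$, with $\Upsilon_{ik}=n_i\na n_k-n_k\na n_i$ and $g=-h(t)$. Hence $\Delta n=h-|\na n|^2n$ is square integrable near $x$, and $n(t)\in H^2$ near $x$. Let $\Sigma_t$ be the complement of the largest open set on which $n(t)\in H^2_{\rm loc}$. It is closed and contained in $\Sigma$. This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
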